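\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bdry}{\partial}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}
\title{Unwinding Giroux torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colin and of Honda, Kazez and Mati\'c that a closed, oriented, irreducible, toroidal 3-manifold carries infinitely many nonisomorphic universally tight contact structures. In a cover where the tori unwrap to planes, a change of coordinates removes the torsion and alters the framings of knots by a known amount. Bennequin's inequality then tells the contact structures apart.
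\end{abstract}
\maketitle

Along an incompressible torus, a contact structure can often be given extra turns without losing tightness. This produces infinitely many tight contact structures on $T^3$ and on other torus bundles, by work of Giroux \cite{Gi} and Kanda \cite{Ka}. Colin \cite{Co3} obtained the same conclusion when there are two incompressible tori which cannot be made disjoint. The general statement was proved independently by Colin \cite{Co4} and by Honda, Kazez and Mati\'c \cite[Theorem 0.2]{HKM2}:

\begin{thm}\label{main}
If a closed, connected, oriented, irreducible 3-manifold $M$ contains an incompressible torus, then there are infinitely many pairwise nonisomorphic universally tight contact structures on $M$.
\end{thm}

Both proofs use a gluing theorem along tori and the classification of tight contact structures on $T^2\times I$. Both go through cases according to the torus decomposition of $M$. A third approach, due to Bourgeois and Colin \cite{BC}, computes contact homology for the forms constructed in \cite{CH}; in general it separates the structures only up to isotopy.

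The proof given here uses none of this machinery. It rests on the classical fact that a rotating contact structure on $\R^2\times I$ is the 1-jet space of $I$, however many times it rotates. Let $\xi_k$ be obtained from $\xi_0$ by adding $k$ turns along some incompressible tori. In 1-jet coordinates three things become visible:
\begin{enumerate}
\item The universal covers of all the $\xi_k$ are contactomorphic.
\item In the universal cover, gluing along the tori is no worse than taking connected sums.
\item If a loop crosses the tori $\ell>0$ times in an essential way, its maximal twisting number \emph{in the cyclic cover it defines} is exactly $k\ell$ smaller for $\xi_k$ than for $\xi_0$.
\end{enumerate}
What is left is to show that one such twisting number is finite, and this follows from Bennequin's inequality.

Much is borrowed from earlier work. The family $\xi_k$ is the usual one, and the use of twisting numbers to detect torsion goes back to \cite{Ka,Gi,Co3}. Section \ref{boundary} is a variant of the filling construction in \cite{ET,HKM1} and \cite[\S4]{Co4}. Following a suggestion of Giroux, Colin \cite{Co4} works in covers where lifts of the torus are planes, and notes that a theorem of Eliashberg makes torsion disappear there. From \cite{HKM2} we take the idea of a loop on a banded norm-minimizing surface, the passage to finite covers, and the appeal to the mapping class group. Our contribution is the use of explicit coordinates to obtain (2) and (3), together with a count of tori which replaces the case analysis over the torus decomposition.

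\s\n
{\it Necessary background.} We assume basic contact topology as in \cite{Ge} and basic 3-manifold topology as in \cite{Ha}. Beyond that we quote Theorems \ref{bennequin}, \ref{gabai}, \ref{et}, \ref{topology} and \ref{tight}, and M.~Hall's theorem on free groups. All of these predate Theorem \ref{main}.

\s\n
{\it Conventions.}
\begin{enumerate}
\item Contact structures are cooriented, and positive unless we say otherwise. Isomorphisms need not respect coorientations.
\item A Legendrian knot carries its contact framing. Isotopies of framed knots respect framings.
\item $c^j$ = the framed knot $c$ with $j$ right-handed twists added.
\item $V_c$ = the cover of $V$ whose fundamental group is generated by the loop $c$, and $\hat c$ = the closed lift of $c$ to $V_c$.
\end{enumerate}

\section{Contact structures on $T^2\times I$ and 1-jets}

A \emph{layer} is $T^2\times[-1,1]$, with coordinates $(q,z)$, $q=(x,y)\in\R^2/\Z^2$, and a contact form
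$$\alpha_f=n(z)\cdot dq,\qquad n=(\sin f,\cos f),\qquad f'(z)>0.$$
We call its universal cover $\R^2\times[-1,1]$ a \emph{planar layer}. The vectors $n,n'$ are independent, so $z$, $u=n\cdot q$ and $p=n'\cdot q$ are coordinates on a planar layer. In these coordinates
\begin{equation}\label{jet}
\alpha_f=du-p\,dz.
\end{equation}

A \emph{shear} is a map $(q,z)\mapsto(q+w(z),z)$, where $n\cdot w'=0$ and $w$ is constant near each of $z=\pm1$. It preserves $\alpha_f$. A \emph{rung} is the image of $\{0\}\times[-1,1]$ under a shear. Rungs are Legendrian arcs. The \emph{$\varepsilon$-tube} of a rung is the set $|q-w(z)|<\varepsilon$.

\begin{lemma}[Shearing]\label{shear}
Any $w_-,w_+\in\R^2$ are the end values of a shear. Hence any two points on opposite boundary tori of a layer are joined by a rung, and every Dehn twist of the layer is isotopic rel boundary to a contactomorphism.
\end{lemma}

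\begin{proof}
Take a function $b(z)$ equal to $n\cdot w_\pm$ near $\pm1$, and define $w$ by $n\cdot w=b$, $n'\cdot w=b'$. Then $n\cdot w'=0$, and $w=w_\pm$ near $\pm1$. For a Dehn twist take $w_-=0$ and $w_+\in\Z^2$.
\end{proof}

\begin{lemma}[Unwinding]\label{unwind}
Suppose $g'>0$, $g=f$ near $-1$, and $g=f+2\pi k$ near $1$. Then there is a contactomorphism of planar layers from $\alpha_f$ to $\alpha_g$ which is the identity near the boundary, fixes $\{0\}\times[-1,1]$ pointwise, and adds $k$ left-handed twists to each framing of this arc.
\end{lemma}

\begin{proof}
By (\ref{jet}), we may use the map which matches the coordinates $(z,u,p)$ of $f$ with those of $g$. It has the form $(q,z)\mapsto(A(z)q,z)$, where $A$ is a path in $GL^+(2,\R)$ equal to the identity near $\pm1$. Normalizing $n'$ to unit length deforms $A(z)$, rel endpoints, to the clockwise rotation through the angle $g(z)-f(z)$.
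\end{proof}

\begin{lemma}[Squeezing]\label{squeeze}
Let $K$ be a compact set and $a$ a rung in a planar layer, and let $\varepsilon>0$. There is a contact isotopy, fixing $a$ and a neighborhood of the boundary pointwise, which moves $K$ into the union of $\{|z|>1-\varepsilon\}$ and the $\varepsilon$-tube of $a$.
\end{lemma}

\begin{proof}
After a shear, $a=\{u=p=0\}$. For any function $\mu(z)>0$, the map
$$(z,u,p)\mapsto(z,\ \mu u,\ \mu p+\mu'u)$$
multiplies $du-p\,dz$ by $\mu$. Where $\mu$ is constant it is just $q\mapsto\mu q$. Deform $\mu$, keeping it equal to $1$ near $\pm1$, from the constant $1$ to a function which is a sufficiently small constant on $[-1+\varepsilon,1-\varepsilon]$.
\end{proof}

\section{Twisting numbers in cyclic covers}

A \emph{framed loop} in a contact manifold $(V,\xi)$ is a framed, immersed, noncontractible loop $c$ whose lift $\hat c\subset V_c$ is embedded. Define
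$$\tau(c,\xi)=\sup\{\,j\in\Z \mid \hat c^{\,j}\text{ is isotopic in $V_c$ to a Legendrian knot}\,\}.$$
Every knot has a Legendrian approximation, so $\tau>-\infty$; the value $+\infty$ is allowed. The number $\tau$ is natural under contactomorphisms. It does not change under an isotopy of $\hat c$ in $V_c$ or, when $V$ is closed, under an isotopy of $\xi$.

Let $F\subset V$ be a compact oriented surface, each of whose boundary components is Legendrian or positively transverse. Write $\tw(F)$ for the total twisting of $\xi$ relative to $F$ along the Legendrian components. Write $e(F)$ for the Euler number of $\xi|_F$ relative to a nonzero section of $\xi\cap TF$ along $\bdry F$, taken tangent to the Legendrian components.

\begin{thm}[Bennequin, Eliashberg \cite{E2}]\label{bennequin}
If $\xi$ is tight and $F$ has no closed component, then $\tw(F)\le e(F)-\chi(F)$.
\end{thm}

This is the usual inequality $\operatorname{sl}\le-\chi$, applied after replacing the Legendrian components by their positive transverse push-offs.

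\begin{prop}\label{bound}
Let $(V,\xi)$ be universally tight, and let $F\subset V$ be a compact, connected, oriented, $\pi_1$-injective surface with $e(F)\le\chi(F)$. Assume that $F$ is a torus, or that $\bdry F$ is nonempty and positively transverse. Let $c$ be a framed loop which lies on $F$ and is framed by $F$. If $\hat c^{\,j}$ is isotopic to a Legendrian knot by an isotopy in $V_c$ avoiding the preimage of $\bdry F$, then $j\le0$.
\end{prop}

\begin{proof}
Let $K\subset V_c$ be the track of the isotopy, and let $\widetilde K$ be a compact set in the universal cover which projects onto $K$. Only finitely many $g\in\pi_1(V)$ satisfy $g\widetilde K\cap\widetilde K\ne\emptyset$. The group $\pi_1(F)$ is free or $\Z^2$, so its cyclic subgroup $\langle c\rangle$ is an intersection of subgroups of finite index \cite{Hall}. Choose a finite index subgroup $H\subset\pi_1(F)$ which contains $c$ but none of these finitely many elements, apart from powers of $c$. If $V_H$ is the cover of $V$ with fundamental group $H$, then $V_c\to V_H$ is injective on $K$.

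Now $V_H$ is tight. It contains a finite cover of $F$ with fundamental group $H$, on which the image of $\hat c$ is a simple closed curve. Project the isotopy to $V_H$ and extend it to an ambient isotopy fixed near the boundary of this surface. We obtain a surface $F'$ with $e(F')\le\chi(F')$, containing a Legendrian curve $L$ whose twisting relative to $F'$ is $j$.

If $L$ separates $F'$, apply Theorem \ref{bennequin} to the two sides and add. This gives $2j\le e(F')-\chi(F')\le0$. Otherwise, intersection with $L$ defines a surjection $H\to\Z/2$. In the corresponding double cover of $V_H$, the two lifts of $L$ together separate the preimage of $F'$, and the same argument gives $4j\le0$.
\end{proof}

A torus has $e\le0=\chi$ for one of its orientations. We therefore recover an inequality of the kind used in \cite{Ka,Gi,Co3}.

\begin{cor}\label{torus}
If $\xi$ is universally tight and $c$ is an essential simple closed curve on an incompressible torus, framed by that torus, then $\tau(c,\xi)\le0$. \qed
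\end{cor}

\section{Torus boundary case}\label{boundary}

In this section $X$ is a compact, oriented, irreducible 3-manifold, and each component of $X$ is bounded by a nonempty union of incompressible tori. Call a properly embedded oriented surface $S\subset X$ \emph{good} if it is incompressible and Thurston norm-minimizing, has no closed component, and meets every boundary torus in a nonempty family of essential, coherently oriented curves.

\begin{lemma}\label{good}
$X$ contains a good surface.
\end{lemma}

\begin{proof}
The kernel of $H_1(\bdry X;\Q)\to H_1(X;\Q)$ is isotropic for the intersection form, so it does not contain $H_1(A;\Q)$ for any boundary torus $A$. Thus the classes in $H^1(X;\Q)$ which vanish on $A$ form a proper subspace. Choose an integral class outside all these subspaces, and a dual norm-minimizing surface with as few boundary curves as possible. Its boundary is essential and coherent. Otherwise we could cap off an inessential curve, or join two adjacent opposite curves, without raising the norm.

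Discard the closed components. By subadditivity of the norm, the rest is still norm-minimizing. It is incompressible, because its annuli have essential boundary and compressing any other component would lower the norm.
\end{proof}

\begin{thm}[Gabai {\cite[Theorem 5.5]{Ga}}]\label{gabai}
A good surface is a union of leaves of a smooth cooriented foliation $\F$ of $X$ with the following properties: $\F$ is transverse to $\bdry X$, $\F|_{\bdry X}$ has no Reeb component, and every leaf meets a closed transversal.
\end{thm}

Gabai's foliation can fail to be smooth only along torus components of the surface, and a good surface has none.

\begin{thm}[Eliashberg--Thurston \cite{ET}]\label{et}
A smooth cooriented foliation of a closed oriented 3-manifold, other than the foliation of $S^2\times S^1$ by spheres, can be $C^0$-approximated both by positive and by negative contact structures.
\end{thm}

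Recall that a compact symplectic 4-manifold $(W,\Omega)$ is a \emph{weak filling} of a positive contact structure on $\bdry W$ if $\Omega$ is positive on the contact planes.

\begin{prop}\label{piece}
Let $S\subset X$ be good. There is a contact structure $\xi$ on $X$ such that:
\begin{enumerate}
\item Near each boundary torus there are coordinates $(x,\theta,r)\in T^2\times\R$ in which $\xi=\ker(d\theta+r\,dx)$, the torus is a level of $r$, and $S$ is a union of levels of $\theta$.
\item $\bdry S$ is positively transverse, and $S$ has no negative tangency with $\xi$.
\item $(X,\xi)$ embeds in the boundary of a weak filling $W$, the inclusion $X\to W$ is a homotopy equivalence, and the model in (1) holds on both sides of $\bdry X$ in $\bdry W$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\F$ from Theorem \ref{gabai}, and a collar $\bdry X\times[-1,0]$, with coordinate $r$, on which $\F$ is $r$-invariant. A foliation of a torus without Reeb components is a suspension \cite{HH}. So each boundary torus has coordinates $(x,\theta)$ in which $\bdry_\theta$ is positively transverse to $\F$ and $\bdry S$ consists of levels of $\theta$. Choose the sign of $x$ so that $dr\wedge dx\wedge d\theta>0$.

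There is a closed 2-form $\omega$ which is positive on $\F$ and equals $dr\wedge dx$ near $\bdry X$. Indeed, every interior point lies on a closed transversal in the interior. A bump form on the meridian disk of a thin tube around this transversal gives a closed form which is nonnegative on $\F$ and positive at the point. Add finitely many of these to $b(r)\,dr\wedge dx$, where $b\ge0$ is a cutoff function on the collar.

Apply Theorem \ref{et} to the double of $\F$ and restrict to $X$. This gives a positive contact structure $\xi_+$ and a negative one $\xi_-$, with $\omega$ positive on both. Near $\bdry X$ they are transverse to the $\theta$-circles. For each of them, reparametrize these circles by parallel transport in the $r$-direction, cutting off within the region where $\omega=dr\wedge dx$. This preserves $\omega$ and makes $\bdry_r$ Legendrian. So we may assume that near $\bdry X$
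$$\xi_\pm=\ker(d\theta+g_\pm\,dx),\qquad \pm\bdry_rg_\pm>0.$$
Attach ends $\bdry X\times[0,\infty)$ to obtain $X_\infty$. Extend $S$ as a product, and $\omega$ as $dr\wedge dx$. Extend $g_\pm$ monotonically so that $g_\pm=\pm r$ for $r\ge R-1$, where $R$ is large. Identify $X$ with the part $r\le R$ of $X_\infty$, and put $\xi=\xi_+$. Then (1) holds. So does (2), since $\omega$ is positive on both $S$ and $\xi$.

For (3), choose a 1-form $\eta$ with $\eta\wedge\omega>0$ and $\eta=d\theta$ on the ends. For small $\varepsilon>0$, the form $\Omega=\omega+\varepsilon\,d(t\eta)$ is symplectic on $X_\infty\times[-1,1]$ and positive on $\xi_\pm$ at $t=\pm1$. Let $\rho$ be a function which vanishes on the part $r\le R+1$, and beyond it is a function of $r$ with $\rho'>0$ and $\rho\to\infty$. Set
$$W=\{t^2+\rho\le1\}\subset X_\infty\times[-1,1].$$
On $\bdry W$ use $\xi_\pm$ where $t=\pm1$, and the kernel of $\lambda=r\,dx+t\,d\theta$ where $r\ge R-1$. These agree on the overlaps. With $\nu=dr\wedge dx\wedge dt\wedge d\theta$, we have
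$$\lambda\wedge d\lambda=\iota_{r\bdry_r+t\bdry_t}\,\nu,\qquad
\lambda\wedge\Omega=\iota_{\varepsilon r\bdry_r+t\bdry_t}\,\nu.$$
Both vector fields point out of $W$. Hence $(W,\Omega)$ is a weak filling, and $X\times\{1\}\subset\bdry W$ is a deformation retract of $W$.
\end{proof}

\section{Closed case}

\subsection{Topological preliminaries}

\begin{thm}\label{topology}
\
\begin{enumerate}
\item {\rm(Hempel \cite{He})} The fundamental group of a Haken manifold is residually finite.
\item {\rm(Johannson \cite[Corollary 27.6]{Jo})} In the mapping class group of a closed oriented Haken manifold, the Dehn twists along incompressible tori generate a subgroup of finite index.
\end{enumerate}
\end{thm}

Let $M$ be as in Theorem \ref{main}. By Haken finiteness, there is a family $T_1,\dots,T_m$ of disjoint, pairwise nonisotopic incompressible tori with $m\ge1$ as large as possible. Any incompressible torus which can be isotoped off this family is then isotopic to one of its members. Thicken the $T_i$ to disjoint copies of $T^2\times[-1,1]$, which we already call layers. Let $X$ be the closure of their complement. It satisfies the hypotheses of Section \ref{boundary}.

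\begin{lemma}\label{arc}
Let $F\subset X$ be a connected, oriented, properly embedded incompressible surface with essential boundary curves, other than a $\bdry$-parallel annulus. Then no essential embedded arc in $F$ is homotopic in $X$, rel endpoints, into $\bdry X$.
\end{lemma}

\begin{proof}
Since $\bdry X$ consists of tori, $F$ is $\bdry$-incompressible \cite[\S1.2]{Ha}. So its double is incompressible, and hence $\pi_1$-injective, in the double of $X$. An essential arc doubles to an essential curve on the double of $F$. An arc homotopic into $\bdry X$ doubles to a curve which is contractible in the double of $X$.
\end{proof}

Call a loop $c$ \emph{reduced} if it consists of $\ell(c)\ge1$ arcs crossing layers monotonically in $z$, alternating with arcs in $X$, none of which is homotopic in $X$ rel endpoints into $\bdry X$.

In the universal cover $\widetilde M$, the lifts of the components of $X$ and of the layers are the vertices and edges of a tree. A reduced loop $c$ lifts to a line without backtracking, along which $c$ acts as a translation of length $\ell(c)$. No nontrivial power of $c$ then fixes an edge. It follows that \emph{all layers of $M_c$ are planar, and $\hat c$ crosses $\ell(c)$ distinct layers, once each.}

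\subsection{Gluing along incompressible tori}

Take $S$ and $\xi$ on $X$ from Lemma \ref{good} and Proposition \ref{piece}. Every diffeomorphism of $T^2$ is isotopic to a linear one, so we may assume that the layers are attached by maps linear in $(x,\theta)$. The form $d\theta+r\,dx$ continues into each end of a layer as a positive multiple of some $\alpha_f$. Extend $f$ across $[-1,1]$ with $f'>0$, adding a multiple of $2\pi$ at one end if necessary. This defines a contact structure $\xi_0$ on $M$.

Next we choose a loop. For each boundary torus $A$ of $X$, take an essential arc $\delta_A\subset S$ starting on $A$. Make all the endpoints distinct, and make the arcs parallel to $\bdry_r$ near their ends. The arc $\delta_A$ ends on one side of some layer; let $A'$ be the other side. The map $A\mapsto A'$ has a cycle. For each $A$ in that cycle, join the end of $\delta_A$ to the start of $\delta_{A'}$ by a rung (Lemma \ref{shear}). This produces an immersed loop $c_0$. Since $\bdry S$ is coherent, no component of $S$ is a $\bdry$-parallel annulus, so $c_0$ is reduced by Lemma \ref{arc}. The arcs of $\hat c_0$ lie in distinct pieces of $M_{c_0}$, so $\hat c_0$ is embedded.

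In each layer missed by $c_0$, choose one more rung with ends on $\bdry S$. By general position, all the chosen rungs may be taken disjoint. Let $G$ be their union with $X$. Let $N_\varepsilon$ be the union of $X$, the collars $\{|z|>1-\varepsilon\}$ and the $\varepsilon$-tubes of the rungs. For small $\varepsilon$ it is an open regular neighborhood of $G$.

\begin{thm}\label{tight}
\
\begin{enumerate}
\item {\rm(Gromov \cite{Gr}, Eliashberg \cite{E1})} A weakly fillable contact structure is tight.
\item {\rm(Colin \cite{Co1})} Contact surgery of index one, that is, connected sum at two points of a possibly disconnected closed contact manifold, preserves tightness.
\end{enumerate}
\end{thm}

\begin{lemma}\label{handles}
For small $\varepsilon$, $(N_\varepsilon,\xi_0)$ is universally tight.
\end{lemma}

\begin{proof}
A neighborhood of $X$ in $M$ is identified with a neighborhood of $X$ in $\bdry W$. For each rung $a$, perform an index one contact surgery on $\bdry W$ at two points outside $X$, near the ends of $a$. The result is the boundary of a smooth manifold $W'$, obtained from $W$ by adding 1-handles. Complete two short end segments of each rung to a Legendrian arc which runs once through the corresponding neck, keeping these arcs disjoint and outside the interior of $X$. By the neighborhood theorem for Legendrian arcs, the identification near $X$ extends to a contact embedding $N_\varepsilon\to\bdry W'$ for small $\varepsilon$. The resulting map $N_\varepsilon\to W'$ is a homotopy equivalence.

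Every finite cover of $N_\varepsilon$ therefore embeds in the boundary of a finite cover of $W'$. That boundary comes from the boundary of a finite cover of $W$ by index one surgeries, so it is tight by Theorem \ref{tight}. Finally, $N_\varepsilon$ is the interior of a Haken manifold, namely $X$ with 1-handles attached. By residual finiteness, an overtwisted disk in its universal cover would embed in some finite cover.
\end{proof}

Fix such an $\varepsilon$ and write $N=N_\varepsilon$.

\begin{lemma}\label{retract}
Let $(\widehat M,\widehat N)$ be either the pair of universal covers of $M$ and $N$, or the pair $(M_{c_0},N_{c_0})$. Let $K\subset\widehat M$ be compact and $0<\varepsilon'\le\varepsilon$. Then a neighborhood of $K$ has a contact embedding into $\widehat N$, with image lying over $N_{\varepsilon'}$. In the second case, if $K\supset\hat c_0$, the embedding takes $\hat c_0$ to the closed lift of $c_0$ in $N_{c_0}$ and respects framings lifted from $c_0$.
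\end{lemma}

\begin{proof}
All layers of $\widehat M$ are planar. Select one lift of a chosen rung in each of them; in the second case, include those on $\hat c_0$. Let $U\subset\widehat M$ be the union of the preimage of $X\cup\{|z|>1-\varepsilon'\}$ and the $\varepsilon'$-tubes of the selected rungs. Lemma \ref{squeeze}, applied in the finitely many layers which meet $K$, moves $K$ into $U$ by a contact isotopy. In the second case this isotopy fixes $\hat c_0$ pointwise.

The inclusion $U\subset\widehat M$ is a homotopy equivalence, so the projection $U\to N$ lifts to a local contactomorphism $U\to\widehat N$. The inclusion $N\subset M$ lifts to a map $\widehat N\to\widehat M$. With compatible base points, the composite $U\to\widehat N\to\widehat M$ is the inclusion. Hence $U\to\widehat N$ is injective.
\end{proof}

\begin{prop}\label{base}
The structure $\xi_0$ is universally tight. Moreover, $\tau(c_0,\xi_0)\le0$ for a suitable framing of $c_0$.
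\end{prop}

\begin{proof}
An overtwisted disk in $\widetilde M$ would embed in the universal cover of $N$ by Lemma \ref{retract}, contradicting Lemma \ref{handles}. For the second statement we band $S$ together along the rungs.

\begin{claim}
There is a compact oriented surface $F\subset N$ which contains $S$ and the rungs, deformation retracts to their union, has no negative tangency with $\xi_0$, and has positively transverse boundary disjoint from $G$.
\end{claim}

\begin{proof}[Proof of claim]
Extend $S$ as a product over the parts $|z|\ge z_1$ of the layers. Take $z_1>1-\varepsilon$ so close to $1$ that, in these parts, the rungs are vertical and the level curves of $S$ are transverse to $\xi_0$.

Consider one rung, and apply a shear so that it becomes $\{0\}\times[-1,1]$. Near its two ends the extended surface is parametrized by $(z,s)\mapsto(sv_\pm,z)$, for vectors $v_\pm\in\R^2$. Choose their signs so that $dz\wedge ds$ is the orientation of $S$. Since $\bdry S$ is positively transverse, $n\cdot v_->0$ for $z\le-z_1$ and $n\cdot v_+<0$ for $z\ge z_1$.

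Let $g(z)$ be any function equal to $n\cdot v_\pm$ on these two intervals. Let $h(z)$ vanish on them, be negative on $(-z_1,z_1)$, and satisfy $h<g'$ at the zeros of $g$. Define $v(z)$ by
$$n\cdot v=g,\qquad n'\cdot v=g'-h.$$
Then $v$ is nowhere zero, and it equals $v_\pm$ on the two intervals. Attach the thin band $(z,s)\mapsto(sv(z),z)$, where $|z|\le z_1$ and $|s|\le s_0$. On it
$$\alpha_f=g\,ds+sh\,dz,\qquad d\alpha_f=(g'-h)\,dz\wedge ds.$$
Tangencies occur only where $g=0$, so they are positive. The sides $s=\pm s_0$ are oriented by $\mp\bdry_z$, so they are positively transverse for $|z|<z_1$. Round the four corners by filling them in. The new tangent directions are convex combinations of the adjacent ones, so the boundary is now positively transverse everywhere. Repeat for each rung.
\end{proof}

Replace $F$ by its component containing $c_0$, and frame $c_0$ by $F$. Since $S$ is $\pi_1$-injective in $X$, the normal form for free products shows that $F$ is $\pi_1$-injective in $N$. As there is no negative tangency, rotating $TF$ onto $\xi_0$ about their intersection gives an oriented isomorphism $TF\cong\xi_0|_F$. It fixes the line $\xi_0\cap TF$ along $\bdry F$, and this line is transverse to $\bdry F$. Thus $e(F)=\chi(F)$ by the Poincar\'e--Hopf theorem.

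Choose $\varepsilon'$ so that $N_{\varepsilon'}$ misses $\bdry F$. Suppose that $\hat c_0^{\,j}$ is isotopic in $M_{c_0}$ to a Legendrian knot. Lemma \ref{retract} transfers the isotopy to $N_{c_0}$, away from the preimage of $\bdry F$. Proposition \ref{bound}, with $V=N$, gives $j\le0$.
\end{proof}

\subsection{Adding torsion}

Fix a nondecreasing function $\beta(z)$ equal to $0$ near $-1$ and to $1$ near $1$. For $k\ge0$, define $\xi_k$ by replacing $f$ with $f+2\pi k\beta$ in every layer.

\begin{prop}\label{formula}
Each $\xi_k$ is universally tight, and every reduced framed loop $c$ satisfies
$$\tau(c,\xi_k)=\tau(c,\xi_0)-k\,\ell(c).$$
In particular, the $\xi_k$ are pairwise nonisotopic.
\end{prop}

\begin{proof}
Apply Lemma \ref{unwind} in every layer of $\widetilde M$, and extend by the identity. This is a contactomorphism $(\widetilde M,\xi_0)\to(\widetilde M,\xi_k)$, so $\xi_k$ is universally tight.

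Isotope $\hat c$ so that it crosses layers in vertical segments. It crosses each layer of $M_c$ at most once, so we may choose the origins of these planar layers on the segments. The same construction now gives a contactomorphism $(M_c,\xi_0)\to(M_c,\xi_k)$ which takes $\hat c^{\,j}$ to $\hat c^{\,j-k\ell(c)}$. This proves the formula. By Proposition \ref{base}, the numbers $\tau(c_0,\xi_k)$ are finite, and hence distinct.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It is enough to show that each isomorphism class contains only finitely many of the $\xi_k$. Suppose instead that there are a contact structure $\zeta$ and isomorphisms $\phi_k:(M,\xi_k)\to(M,\zeta)$ for infinitely many $k$.

\s\n
{\bf Case 1.} \emph{Every incompressible torus is isotopic to one of $T_1,\dots,T_m$.}
By Theorem \ref{topology}(2), the Dehn twists in the layers generate a subgroup of finite index in the mapping class group. So $\phi_l^{-1}\phi_k$ lies in this subgroup for some $k\ne l$. By Lemma \ref{shear}, it is isotopic to a contactomorphism of $\xi_k$. Since it takes $\xi_k$ to $\xi_l$, these two structures are isotopic. This contradicts Proposition \ref{formula}.

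\s\n
{\bf Case 2.} \emph{Some incompressible torus $T_0$ is isotopic to none of $T_1,\dots,T_m$.}
On each of $T_0,\dots,T_m$ fix two essential simple closed curves of different slopes, framed by the torus. Let $\mathcal C$ be this finite set of framed loops.

Fix $k$. The $m+1$ tori $\phi_k^{-1}(T_i)$ are pairwise nonisotopic, so one of them, $T$, is isotopic to none of $T_1,\dots,T_m$. By the choice of $m$, it cannot be isotoped off their union. Isotope $T$ to meet that union transversely in as few curves as possible, and to meet the layers in product annuli. Then $T\cap X$ is a nonempty union of incompressible annuli, none of them $\bdry$-parallel.

Of the two chosen curves carried to $T$ by $\phi_k^{-1}$, at least one is not parallel to these annuli. Call it $c=\phi_k^{-1}(\gamma)$, where $\gamma\in\mathcal C$. After an isotopy in $T$, the curve $c$ crosses the annuli in spanning arcs, and so it is reduced by Lemma \ref{arc}. Proposition \ref{formula} and Corollary \ref{torus} give
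$$\tau(\gamma,\zeta)=\tau(c,\xi_k)=\tau(c,\xi_0)-k\,\ell(c)\le-k.$$
Thus $\min_{\gamma\in\mathcal C}\tau(\gamma,\zeta)\le-k$ for infinitely many $k$. This is impossible, because $\mathcal C$ is finite and $\tau>-\infty$. \qed

\begin{thebibliography}{HKM2}

\bibitem[BC]{BC} F.~Bourgeois and V.~Colin, \emph{Homologie de contact des vari\'et\'es toro\"\i dales}, Geom. Topol. \textbf{9} (2005), 299--313.

\bibitem[Co1]{Co1} V.~Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 659--663.

\bibitem[Co2]{Co3} V.~Colin, \emph{Sur la torsion des structures de contact tendues}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 267--286.

\bibitem[Co3]{Co4} V.~Colin, \emph{Une infinit\'e de structures de contact tendues sur les vari\'et\'es toro\"\i dales}, Comment. Math. Helv. \textbf{76} (2001), 353--372.

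\bibitem[CH]{CH} V.~Colin and K.~Honda, \emph{Constructions contr\^ol\'ees de champs de Reeb et applications}, Geom. Topol. \textbf{9} (2005), 2193--2226.

\bibitem[E1]{E1} Y.~Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. \textbf{151} (1990), 45--67.

\bibitem[E2]{E2} Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[ET]{ET} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series \textbf{13}, Amer. Math. Soc., 1998.

\bibitem[Ga]{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Ge]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gi]{Gi} E.~Giroux, \emph{Une infinit\'e de structures de contact tendues sur une infinit\'e de vari\'et\'es}, Invent. Math. \textbf{135} (1999), 789--802.

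\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hal]{Hall} M.~Hall, \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

\bibitem[Hat]{Ha} A.~Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes.

\bibitem[HH]{HH} G.~Hector and U.~Hirsch, \emph{Introduction to the geometry of foliations, Part A}, Vieweg, 1981.

\bibitem[He]{He} J.~Hempel, \emph{Residual finiteness for 3-manifolds}, Ann. of Math. Stud. \textbf{111} (1987), 379--396.

\bibitem[HKM1]{HKM1} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. \textbf{4} (2000), 219--242.

\bibitem[HKM2]{HKM2} K.~Honda, W.~H. Kazez and G.~Mati\'c, \emph{Convex decomposition theory}, Int. Math. Res. Not. (2002), no.~2, 55--88; arXiv:math/0102022.

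\bibitem[Jo]{Jo} K.~Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. \textbf{761}, Springer, 1979.

\bibitem[Ka]{Ka} Y.~Kanda, \emph{The classification of tight contact structures on the 3-torus}, Comm. Anal. Geom. \textbf{5} (1997), 413--438.

\end{thebibliography}
\end{document}
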